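# Exact plane wave backgrounds from null gauged WZW models based on non-semi-simple groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct gauged WZW models on solvable groups whose backgrounds are plane waves with one time coordinate, in any dimension $D\ge3$ and with arbitrarily many parameters. The central charge is $c=D$, and the only quantum correction is a removable shift of one parameter. We prove that these models exhaust the plane waves obtainable from gauged WZW models with a non-degenerate gauge field matrix. These are precisely the analytic waves for which a certain series, built from the curvature and torsion at one point, is a rational function. We also prove that every smooth plane wave solution, with arbitrary profile, antisymmetric tensor and dilaton, is a limit of our backgrounds.

## 1. Introduction

Nappi and Witten [1] found that a four-dimensional plane wave is the WZW model of a non-semi-simple group. Sfetsos [2] extended this to the groups $E_d^c$. His backgrounds have $c=D=d^2$, possess null Killing vectors and are exact up to the shift of one parameter. They have $d(d-1)/2$ time coordinates, however, and he proposed looking for models with one time as exact conformal field theories (CFTs) of plane waves. The Sugawara and coset constructions were later extended to general Lie algebras with an invariant metric [3,4], and several families of Lorentzian plane waves were identified with cosets [5–8]. In a given dimension each family has finitely many parameters.

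The plane wave solutions themselves contain arbitrary functions. With $x\in\mathbb R^n$ and $n=D-2$ they are

$$ds^2=2\,du\,dv+dx\cdot dx+x^TV(u)x\,du^2,\qquad B=b_{ij}(u)\,x^i\,du\wedge dx^j,\qquad \Phi=\Phi(u),\tag{1.1}$$

where $V$ is symmetric and $b$ is antisymmetric. We normalize the dilaton as in [2], so that the string measure is $e^\Phi\sqrt{-G}$. The condition for conformal invariance to all orders [9,7] is

$$\Phi''=-\operatorname{tr}\rho,\qquad \rho\equiv V-b^2+b'.\tag{1.2}$$

Since $b'=\frac12(\rho-\rho^T)$, a solution amounts to an arbitrary $n\times n$ matrix function $\rho(u)$ and the constants $b(0),\Phi(0),\Phi'(0)$. Sfetsos and Tseytlin [7] asked which of these solutions have a coset description. As far as we know, only examples have been available.

In this article we obtain three results.

**(A)** For every $D\ge3$ and $N\ge0$ there is an explicit family of gauged WZW models, on solvable groups of dimension $D+2N$, whose backgrounds have the form (1.1). They have $c=D$ and are exact up to the shift of one parameter.

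**(B)** A plane wave has a coset description, for some finite-dimensional group and some anomaly-free gauging with non-degenerate gauge field matrix, if and only if it is analytic and the series (4.2) is rational. Every such wave occurs in (A).

**(C)** On a compact interval of $u$, every smooth solution of (1.2) is a limit of non-singular backgrounds from (A), uniformly together with any number of derivatives. By contrast, gaugings of subalgebras with a non-degenerate metric give only a finite-dimensional, nowhere dense set of plane waves in each $D$.

Several ingredients are known. Our algebras are double extensions in the sense of Medina and Revoy [10]. Independent left and right null gaugings were used by Klimčík and Tseytlin [11] to remove the extra times of semi-simple groups. The central null generator of Nappi–Witten groups was gauged in [12]. For $b=0$ our mode equation is a Schrödinger equation, for which potentials with rational spectral data [13] and limits of reflectionless potentials [14] are classical subjects. The proof of (C) adapts Simon's $A$-equation [15] to include torsion.

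Section 2 derives the backgrounds and Section 3 identifies their CFT, which gives (A). Section 4 proves (B) and the second part of (C). Section 5 proves the first part of (C). Section 6 gives examples and Section 7 contains concluding remarks.

## 2. Gauged WZW action

Choose real matrices $\kappa_0,\beta_0,\gamma_0$ of sizes $N\times N$, $N\times n$, $n\times N$, and an antisymmetric $n\times n$ matrix $b_0$. On $E=\mathbb R^N\oplus\mathbb R^n\oplus\mathbb R^N$ define

$$\eta=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad 
\Lambda=\begin{pmatrix}\kappa_0^T&\gamma_0^T&0\\-\beta_0^T&2b_0&-\gamma_0\\0&\beta_0&-\kappa_0\end{pmatrix}.\tag{2.1}$$

The matrix $\Lambda$ is antisymmetric with respect to $(y,y')=y^T\eta y'$. We adjoin to $E$ a generator $J$ and a central generator $Z$. The non-zero commutators and components of the invariant form are

$$[J,y]=\Lambda y,\qquad [y,y']=(\Lambda y,y')Z,$$
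$$\langle y,y'\rangle=(y,y'),\qquad\langle J,Z\rangle=1,\qquad\langle J,J\rangle=k.\tag{2.2}$$

This algebra is solvable and has $N+1$ time-like directions. For $g=e^ye^{uJ}e^{vZ}$ one finds

$$\begin{aligned}dg\,g^{-1}&=du\,J+(dy-\Lambda y\,du)+\big[dv+\tfrac12(\Lambda y,dy-\Lambda y\,du)\big]Z,\\ g^{-1}dg&=du\,J+e^{-u\Lambda}dy+\big[dv-\tfrac12(\Lambda y,dy)\big]Z.\end{aligned}\tag{2.3}$$

The Wess–Zumino form is proportional to $d[du\wedge(\Lambda y,dy)]$. Up to a total derivative the WZW Lagrangian is

$$L_{W}=2\partial_+u\,\partial_-v+k\,\partial_+u\,\partial_-u+(\partial_+y-\Lambda y\,\partial_+u,\ \partial_-y),\tag{2.4}$$

normalized so that $\delta L_W=-2\langle\delta g\,g^{-1},\partial_-(\partial_+g\,g^{-1})\rangle$.

We recall the general gauging [16], since Section 4 needs it for an arbitrary Lie algebra $\mathfrak g$ with an invariant metric. A subalgebra $\mathfrak h\subset\mathfrak g\oplus\mathfrak g$, with projections $\ell$ and $r$, acts by $\delta g=(\ell\epsilon)g-g(r\epsilon)$. It is anomaly-free if $\langle\ell\epsilon,\ell\epsilon'\rangle=\langle r\epsilon,r\epsilon'\rangle$. The gauged Lagrangian is then

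$$L=L_W-2\langle\ell A_-,\partial_+g\,g^{-1}\rangle+2\langle rA_+,g^{-1}\partial_-g\rangle+2\langle\ell A_-,\ \ell A_+-g(rA_+)g^{-1}\rangle.\tag{2.5}$$

The last term defines a pairing between $\mathfrak h_L=\ell(\mathfrak h)$ and $\mathfrak h_R=r(\mathfrak h)$, the gauge field matrix. Where this matrix is non-degenerate, the gauge group acts locally freely and the gauge fields can be eliminated. We call the resulting $\sigma$-model on the local space of orbits a *coset background*. We call a gauging *ordinary* if $\langle\ell\,\cdot,\ell\,\cdot\rangle$ is non-degenerate on $\mathfrak h$, as in the usual vector, axial and asymmetric cosets.

Return to (2.2). Let $p,e_0,q_0$ be the inclusions of the three summands in $E$, and write $X^\dagger=X^T\eta$. The vanishing corners of $\eta$ and $\Lambda$ give

$$p^\dagger p=p^\dagger\Lambda p=0,\qquad q_0^\dagger q_0=q_0^\dagger\Lambda q_0=0.\tag{2.6}$$

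The images of $p$ and $q_0$ are therefore null abelian subalgebras. We gauge the first on the left and, independently, the second on the right. The gauge transformations leave $u$ fixed, shift $v$, and act on $y$ by

$$y\to y+pw+e^{u\Lambda}q_0w',\qquad w,w'\in\mathbb R^N.$$

Up to a constant factor the gauge field matrix is

$$M(u)=p^\dagger e^{u\Lambda}q_0,\tag{2.7}$$

the lower right $N\times N$ block of $e^{u\Lambda}$. We work on the interval around $u=0$ on which $\det M>0$.

The gauge fields are most easily eliminated in a moving frame. Put $q=e^{u\Lambda}q_0M^{-1}$, so that $p^\dagger q=1$ and $q^\dagger q=q^\dagger\Lambda q=0$. The orthogonal complement of the images of $p$ and $q$ is positive definite and $n$-dimensional. Let $e(u)$ be an orthonormal frame of it, with $e(0)=e_0$. In the frame $(p,e,q)$ the matrix $\Lambda$ again has the form (2.1):

$$\Lambda p=p\kappa^T-e\beta^T,\qquad \Lambda e=p\gamma^T+2eb+q\beta,\qquad \Lambda q=-e\gamma-q\kappa.\tag{2.8}$$

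This defines functions $\kappa,\beta,\gamma,b$ of $u$, whose initial values are the chosen matrices. We fix the $O(n)$ freedom in $e$ by requiring $e^\dagger e'=b$, which is a linear differential equation for the rotation. Differentiating the definitions of $M$ and $q$, and the relations $p^\dagger e=q^\dagger e=0$, gives

$$M'=-\kappa M,\qquad q'=-e\gamma,\qquad e'=p\gamma^T+eb.\tag{2.9}$$

Next we differentiate $\kappa=-p^\dagger\Lambda q$, $\beta=p^\dagger\Lambda e$, $\gamma=-e^\dagger\Lambda q$ and $2b=e^\dagger\Lambda e$. The result is

$$\kappa'=\beta\gamma,\qquad\beta'=\beta b,\qquad\gamma'=b\gamma+\gamma\kappa,\qquad b'=\tfrac12(\gamma\beta-\beta^T\gamma^T).\tag{2.10}$$

This is a matrix Toda flow, and (2.7) is its solution by the familiar factorization method [17].

We now choose the gauge $y=e(u)x$. By (2.8) and (2.9),

$$\partial_-y=e(\partial_-x+bx\,\partial_-u)+p\gamma^Tx\,\partial_-u,$$
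$$\partial_+y-\Lambda y\,\partial_+u=e(\partial_+x-bx\,\partial_+u)-q\beta x\,\partial_+u.$$

The $p$ and $q$ components contribute $-x^T\gamma\beta x\,\partial_+u\,\partial_-u$ to (2.4). With $\ell A_-=pa_-$ and $e^{u\Lambda}rA_+=qa_+$, the gauge field terms of (2.5) are

$$2a_-^T\beta x\,\partial_+u+2a_+^T\gamma^Tx\,\partial_-u-2a_-^Ta_+ .$$

Eliminating $a_\pm$ turns them into $2x^T\gamma\beta x\,\partial_+u\,\partial_-u$. The final Lagrangian is

$$L=2\partial_+u\,\partial_-v+(\partial_+x-bx\,\partial_+u)\cdot(\partial_-x+bx\,\partial_-u)+(k+x^T\gamma\beta x)\,\partial_+u\,\partial_-u .\tag{2.11}$$

After $v\to v-ku/2$ this is the plane wave (1.1) with $V=b^2+\frac12(\gamma\beta+\beta^T\gamma^T)$. The dilaton comes from the determinant of the gauge field matrix. Using the last equation of (2.10), we obtain

$$\rho=\gamma\beta,\qquad \Phi=\ln\det M+\text{const}.\tag{2.12}$$

Equations (2.9) and (2.10) give $\Phi'=-\operatorname{tr}\kappa$ and $\Phi''=-\operatorname{tr}\beta\gamma=-\operatorname{tr}\rho$. Thus the all-orders condition (1.2) holds.

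## 3. CFT corresponding to the gauged model

The holomorphic currents obey

$$X(z)Y(w)\sim\frac{i[X,Y](w)}{z-w}+\frac{\langle X,Y\rangle}{(z-w)^2}.$$

We use the following result of [4]. Let $\Omega_{AB}=\langle X_A,X_B\rangle$, and suppose that $\hat\Omega_{AB}=\Omega_{AB}-\frac12\operatorname{tr}(\operatorname{ad}X_A\operatorname{ad}X_B)$ is invertible. Then $\frac12\hat\Omega^{AB}:\!X_AX_B\!:$ is a stress tensor with central charge $\Omega_{AB}\hat\Omega^{AB}$, and the currents are primary of weight one.

For (2.2) the only non-zero component of the Killing form is $\operatorname{tr}(\operatorname{ad}J)^2=\operatorname{tr}\Lambda^2$. Denoting the currents of $E$ by $P_a$, we get

$$T=\tfrac12:\!\big(\eta^{ab}P_aP_b+2JZ-\hat k\,ZZ\big)\!:\,,\qquad \hat k=k-\tfrac12\operatorname{tr}\Lambda^2,\tag{3.1}$$

with central charge $2N+n+2$.

By (2.6), the $N$ gauged currents $P_\alpha$ have regular products with one another. Introduce $N$ anticommuting ghost pairs $(\bar c_\alpha,c^\alpha)$ of weights $(1,0)$. The BRST charge $\oint c^\alpha P_\alpha$ is then nilpotent and commutes with the total stress tensor. Each pair contributes $-2$ to the central charge, so

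$$c=(2N+n+2)-2N=D.\tag{3.2}$$

The antiholomorphic sector is identical, with $q_0$ in place of $p$.

We find the exact metric and dilaton by the operator method [18], as in [2]. Tachyon states are functions on the group that are invariant under both gauged subgroups. On them $L_0$ and $\bar L_0$ are proportional to the Laplacian of the bi-invariant metric with $k$ replaced by $\hat k$.

The Gram matrix of the $2N$ gauged Killing vectors has zero diagonal blocks and off-diagonal blocks $-M$ and $-M^T$. The orbits are therefore non-degenerate, with volume density $\det M$. On invariant functions the Laplacian becomes

$$\frac1{e^\Phi\sqrt{-G}}\,\partial_\mu\, e^\Phi\sqrt{-G}\,G^{\mu\nu}\partial_\nu,\qquad e^\Phi=\det M,\tag{3.3}$$

where $G_{\mu\nu}$ is the metric orthogonal to the orbits. This metric is found by extremizing the norm of $dg\,g^{-1}-\ell A_-+g(rA_+)g^{-1}$ over $A_\pm$. That is the computation of Section 2 with $\partial_\pm$ replaced by $d$.

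The exact metric and dilaton are thus those of (2.11) and (2.12) with $k\to\hat k$, and the shift is absorbed into $v$. This establishes (A). For $N=0$, $n=2$ and $\Lambda_{ij}=\epsilon_{ij}$ we have $\hat k=k+1$, which agrees with the shift $k+2d-3$ of [2] at $d=2$.

## 4. Plane waves with a coset description

Put $\tau=\sigma^++\sigma^-$ and consider the point-like string $u=\tau$, $v=x=0$ in a general wave (1.1). Its transverse fluctuations obey

$$\partial_+\partial_-x+b(\partial_+-\partial_-)x=Vx .$$

For $x=e^{-\lambda\sigma^+}\psi(\tau)$ this is equivalent to

$$\psi'=-b\psi+\chi,\qquad\chi'=(\lambda+b)\chi+\rho\psi.\tag{4.1}$$

If $\psi$ is an invertible matrix solution, then $m=-\chi\psi^{-1}$ satisfies the Riccati equation

$$m'=\lambda m-\rho+bm+mb+m^2 .$$

This equation has exactly one formal solution in negative powers of $\lambda$:

$$m(u,\lambda)=\sum_{j\ge0}\frac{m_j(u)}{\lambda^{j+1}},\qquad m_0=\rho,\qquad m_{j+1}=m_j'-bm_j-m_jb-\sum_{i+l=j-1}m_im_l .\tag{4.2}$$

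We call it the *Weyl series* of the wave, by analogy with the Weyl function of a Schrödinger operator.

The recursion is triangular. The coefficient $m_j$ equals $\rho^{(j)}$ plus a polynomial in $b$ and in lower derivatives of $\rho$ and $\rho^T$. Conversely, $\rho^{(j)}$ is a universal polynomial in $b,m_0,\dots,m_j$ and their transposes.

We need the realization theorem of linear systems theory [19]. A series $\sum m_j\lambda^{-j-1}$ with real matrix coefficients is the expansion of a rational function if and only if the block Hankel matrix $(m_{i+j})_{i,j\ge0}$ has finite rank $N_0$. In that case $m_j=\gamma\kappa^j\beta$ for some real matrices, and the smallest possible size of $\kappa$ is $N_0$. We call $N_0$ the *degree*.

The precise form of (B) is as follows.

*The metric and torsion of (1.1) agree near $u=v=x=0$ with those of a coset background if and only if $V$ and $b$ are analytic near $0$ and $m(0,\lambda)$ is rational. The wave is then given by a model of Section 2 with $N=N_0$. Any dilaton satisfying (1.2) is obtained with $N=N_0+1$.*

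### Sufficiency

In a model of Section 2, equations (2.10) show that

$$m(u,\lambda)=\gamma(\lambda-\kappa)^{-1}\beta\tag{4.3}$$

solves the Riccati equation. Indeed, the derivative of $\gamma$ gives $bm+\lambda m-\rho$, that of the resolvent gives $m^2$, and that of $\beta$ gives $mb$. Hence (4.3) is the Weyl series of the model.

Given an analytic wave with rational $m(0,\lambda)$, write $m_j(0)=\gamma_0\kappa_0^j\beta_0$ with $N=N_0$, and set $b_0=b(0)$. The corresponding model has the same $b(0)$ and $m_j(0)$ as the wave. By triangularity it has the same Taylor series of $\rho$, and hence the same $V$ and $b$.

By (1.2) the two dilatons differ by a linear function. Append a $1\times1$ diagonal block to $\kappa_0$, and pad $\beta_0$ and $\gamma_0$ with zeros. This leaves $m$ unchanged and gives $\Phi'(0)=-\operatorname{tr}\kappa_0$ any desired value. The identity $\det M=e^{\Phi-\Phi(0)}$ then extends to any interval around $0$ on which the wave is analytic. The model is therefore non-singular on that whole interval.

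### Necessity

Consider any coset background (2.5) that has the form (1.1). Its metric and torsion are analytic in coordinates inherited from the group. The functions $V$ and $b$ are components of the curvature and torsion in a parallel frame along the geodesic $v=x=0$, whose affine parameter is $u$. They are therefore analytic.

Lift the point-like string to a solution $(g,A_\pm)$ of (2.5) that depends only on $\tau$. A $\tau$-dependent gauge transformation sets $A_-=0$. With $Y=\partial_+g\,g^{-1}+g(rA_+)g^{-1}$, the equations of motion of $g$, $A_+$ and $A_-$ become

$$\partial_-Y=0,\qquad g^{-1}\partial_-g\in\mathfrak h_R^\perp,\qquad Y-\ell A_+\in\mathfrak h_L^\perp.\tag{4.4}$$

For our solution $Y$ depends only on $\tau$, so it is constant.

Now replace $g$ by $U(\sigma^+)g$, keeping $A_\pm$ fixed. The first two equations are preserved. The third is preserved provided that

$$\partial_+U\,U^{-1}+UYU^{-1}-Y\in\mathfrak h_L^\perp.\tag{4.5}$$

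Let $\lambda$ be real and let $\xi\in\mathfrak g$ satisfy

$$(\lambda+\operatorname{ad}Y)\,\xi\in\mathfrak h_L^\perp.\tag{4.6}$$

Define $U$ by equating the left side of (4.5) to $-\varepsilon e^{-\lambda\sigma^+}(\lambda+\operatorname{ad}Y)\xi$, with $U(0)=e^{\varepsilon\xi}$. This gives a family of exact solutions, with $U=1+\varepsilon e^{-\lambda\sigma^+}\xi+O(\varepsilon^2)$.

Let $\pi_\tau(\xi)\in\mathbb R^n$ denote the $x$-components of the tangent vector $\xi g(\tau)$ projected to space-time. The linear map $\pi_\tau$ does not depend on $\lambda$. Projecting the family of solutions and differentiating in $\varepsilon$, we see that $\pi_\tau(\xi)$ solves (4.1).

Because the gauge field matrix is non-degenerate, any tangent vector at $g$ can be moved into $\mathfrak h_L^\perp g$ by adding a vector along the orbit. Hence there are $z_1,\dots,z_n\in\mathfrak h_L^\perp$ for which the $\pi_0(z_i)$ form the standard basis of $\mathbb R^n$. For large $\lambda$ the vectors

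$$\xi_i=\lambda(\lambda+\operatorname{ad}Y)^{-1}z_i$$

satisfy (4.6). The matrix $\psi$ with columns $\pi_\tau(\xi_i)$ is rational in $\lambda$ and regular at $\lambda=\infty$. For small $\tau$ it is invertible there.

The matrix $\chi=\psi'+b\psi$ is also rational and regular at infinity. The second equation of (4.1) forces it to vanish there. Therefore $-\chi\psi^{-1}$ is a rational solution of the Riccati equation that vanishes at infinity. By uniqueness its expansion is (4.2). This proves (B).

### Ordinary gaugings

For an ordinary gauging, $\mathfrak g=\mathfrak h_L\oplus\mathfrak p$ with $\mathfrak p=\mathfrak h_L^\perp$ and $\dim\mathfrak p=D$. Write $Y=Y_{\mathfrak h}+Y_{\mathfrak p}$. The $\mathfrak h_L$-components of $[\mathfrak p,\mathfrak p]$ span an $\operatorname{ad}\mathfrak h_L$-invariant space $\mathfrak s$ of dimension at most $D(D-1)/2$. We may now solve (4.6) by

$$\xi_i=z_i-(\lambda+\operatorname{ad}Y_{\mathfrak h})^{-1}[Y_{\mathfrak p},z_i]_{\mathfrak h},$$

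where the resolvent acts within $\mathfrak s$. Let $K=-\operatorname{ad}Y_{\mathfrak h}|_{\mathfrak s}$. At $\tau=0$ we then have

$$\psi=1+C_1(\lambda-K)^{-1}R,\qquad \chi=C_2(\lambda-K)^{-1}R$$

for constant matrices $C_1,C_2,R$. It follows that $m(0,\lambda)=-C_2(\lambda-K+RC_1)^{-1}R$, and hence

$$N_0\le\tfrac12D(D-1),\tag{4.7}$$

however large the group is. By the sufficiency argument, these waves depend on boundedly many parameters.

Condition (4.7) says that certain minors of $(m_{i+j}(0))$ vanish, so it survives limits in which all derivatives converge. By triangularity, some of these minors are non-zero polynomials in finitely many derivatives of $\rho$ at $0$. An arbitrarily small smooth change of $\rho$ therefore violates (4.7). This proves the second part of (C).

## 5. Approximation of an arbitrary plane wave

We now prove the following statement.

*Let $(V,b,\Phi)$ be a smooth solution of (1.2) on $[0,a]$, and let $\nu\ge1$ be an integer. There are models of Section 2, with $\det M>0$ on $[0,a]$, whose fields $(\tilde V,\tilde b,\tilde\Phi)$ are arbitrarily close to $(V,b,\Phi)$ in $C^\nu[0,a]$.*

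Following [15], we use the inverse Laplace transform of the Riccati equation. For a matrix function $F(u,s)$ it reads

$$\partial_uF-\partial_sF=\mathcal N,\qquad \mathcal N\equiv bF+Fb+F*F,\qquad F(u,0)=\rho(u),\tag{5.1}$$

where $(F*F)(u,s)=\int_0^sF(u,t)F(u,s-t)\,dt$. Differentiating in $s$ at $s=0$ reproduces the recursion (4.2), so $\partial_s^jF(u,0)=m_j(u)$.

For a model of Section 2, equation (5.1) is solved by

$$F(u,s)=\gamma(u)\,e^{s\kappa(u)}\beta(u).\tag{5.2}$$

This follows from (2.10) and $\partial_ue^{s\kappa}=\int_0^se^{t\kappa}\beta\gamma\,e^{(s-t)\kappa}dt$.

**Construction of $F$ for the given wave.** Extend $\rho$ and $b$ to smooth functions of compact support on $\mathbb R$. The relation between them is needed only on $[0,a]$. On the strip $\mathbb R\times[0,a]$, equation (5.1) takes the form

$$F(u,s)=\rho(u+s)-\int_0^s\mathcal N(u+s-t,t)\,dt.\tag{5.3}$$

Consider functions whose $u$-derivatives up to order $\nu$ are bounded and continuous, with the norm

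$$\|F\|=\sum_{j\le\nu}\frac1{j!}\sup e^{-\mu s}|\partial_u^jF| .$$

We have $\|F_1*F_2\|\le a\|F_1\|\|F_2\|$. The norm of $\rho(u+s)$ and that of multiplication by $b$ are bounded independently of $\mu>0$. The integration in (5.3) has norm at most $1/\mu$.

For large $\mu$ the right side of (5.3) is therefore a contraction of the unit ball centred at $\rho(u+s)$. Its fixed point satisfies $\partial_sF=\partial_uF-\mathcal N$. Induction on the number of $s$-derivatives shows that it is $C^\nu$ in both variables.

**Choice of the model.** Given $\delta>0$, the Weierstrass theorem provides a matrix polynomial $f(s)$ within $\delta$ of $F(0,s)$ in $C^\nu[0,a]$. The finite sum $\sum f^{(j)}(0)\lambda^{-j-1}$ is rational. By the realization theorem, $f(s)=\gamma_0e^{s\kappa_0}\beta_0$ for some matrices.

Take $b_0=b(0)$. As in Section 4, append a block to $\kappa_0$ so that $\tilde\Phi'(0)=\Phi'(0)$, and choose the constant so that $\tilde\Phi(0)=\Phi(0)$. Let $\tilde F$ be the function (5.2) of this model. It is defined up to the first zero of $\det M$, if there is one.

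**The estimate.** For $u,s\ge0$ and $u+s\le a$, both $(F,b)$ and $(\tilde F,\tilde b)$ satisfy, wherever they are defined,

$$\begin{aligned}F(u,s)&=F(0,u+s)+\int_0^u\mathcal N(t,u+s-t)\,dt,\\ b(u)&=b(0)+\tfrac12\int_0^u(F-F^T)(t,0)\,dt.\end{aligned}\tag{5.4}$$

Define the continuous function

$$\Delta(u)=|\tilde b(u)-b(u)|+\|\tilde F(u,\cdot)-F(u,\cdot)\|_{C^\nu[0,a-u]}.$$

The identity $\partial_s(F_1*F_2)=F_1(s)F_2(0)+F_1*\partial_sF_2$ shows that convolution is a bounded bilinear operation on $C^\nu[0,a-u]$, uniformly in $u$. Subtract the two copies of (5.4). As long as $\Delta\le1$, we obtain

$$\Delta(u)\le\delta+C\int_0^u\Delta(t)\,dt .$$

The constant $C$ depends only on $F,b,a$ and $\nu$. In particular it does not depend on $N$. If $\delta e^{Ca}<1$, Gronwall's inequality and continuity give

$$\Delta(u)\le\delta e^{Ca}\tag{5.5}$$

for all $u\le a$ that precede the first zero of $\det M$.

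There is no such zero in $[0,a]$. Indeed, (5.5) bounds $(\ln\det M)''=-\operatorname{tr}\tilde F(u,0)$, so $\ln\det M$ stays finite. Hence (5.5) holds on all of $[0,a]$.

As $\delta\to0$, the functions $\tilde b,\tilde m_0,\dots,\tilde m_\nu$ converge uniformly to $b,m_0,\dots,m_\nu$. By triangularity, $\tilde\rho\to\rho$ in $C^\nu$. Convergence of $\tilde b$, $\tilde V$ and $\tilde\Phi$ in $C^\nu$ then follows from (1.2) and the initial conditions. This completes the proof of (C).

## 6. Examples

**A check.** Antoniadis and Obers obtained a wave with $b=0$ from the non-abelian coset $(E_2^c\times E_2^c)/E_2^c$. In a complex basis, their eq. (6.5) [6] reads

$$V=\frac1{\sin^2u}\begin{pmatrix}1&-w\\-\bar w&1\end{pmatrix},\qquad w=(\cos u-i\alpha\sin u)e^{i\alpha u},$$

with a real parameter $\alpha$. The matrix

$$\kappa=\begin{pmatrix}-\cot u-i\alpha&e^{i\alpha u}/\sin u\\ e^{-i\alpha u}/\sin u&-\cot u+i\alpha\end{pmatrix}$$

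satisfies $\kappa'=V$ and $V'=V\kappa$. Hence $m=V(\lambda-\kappa)^{-1}$. This is rational of degree at most two, as (B) and (4.7) require.

**Multi-soliton waves.** Let $n=1$ and let $E$ be the spin-$N$ representation of $sl(2,\mathbb R)$. Let $p$, $e_0$ and $q_0$ span the positive, zero and negative weights. Any $\Lambda\in sl(2,\mathbb R)$ changes the weight by at most one unit, so it has the form (2.1).

The exterior product of the negative weight vectors is a lowest weight vector of spin $N(N+1)/2$. Therefore $\det M=\phi^{N(N+1)}$, where $\phi$ is the lower diagonal entry of $e^{u\Lambda}$ in the doublet. If $\Lambda$ is the sum of the raising and lowering operators, then $\phi=\cosh u$. Since $V=-\Phi''$ for $n=1$, we find

$$ds^2=2\,du\,dv+dx^2-\frac{N(N+1)}{\cosh^2u}\,x^2du^2,\qquad e^\Phi=(\cosh u)^{N(N+1)}.\tag{6.1}$$

This background is non-singular for all $u$. Its degree is exactly $N$, because $\kappa_0$ is tridiagonal with non-zero off-diagonal entries, while $\beta_0$ and $\gamma_0$ are non-zero only at one end. The case $N=1$ appears in the list of three-dimensional cosets in [7]. For $N\ge4$, the bound (4.7) shows that no ordinary gauging of any group gives (6.1).

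**Scale-invariant waves.** Let $b=0$ and $V=\omega/u^2$ times the unit matrix, for $u>0$. Equation (4.1) has the formal solution $\psi=\sum a_jt^j$ with $t=1/(\lambda u)$, where

$$a_0=1,\qquad (j+1)a_{j+1}=\big(\omega-j(j+1)\big)a_j .$$

The Weyl series is given by $um=t\,\partial_t\ln\psi$. If $m$ is rational, then $\psi$ converges for small $t$. By the ratio test this happens only when the series terminates, and in that case $m$ is indeed rational. These waves are therefore coset backgrounds precisely when $\omega=N(N+1)$ for an integer $N\ge0$. In particular the solvable models of [20], which have $\omega<0$, are not.

**Vacuum waves.** *No curved plane wave with $b=0$ and $\operatorname{tr}V=0$ is a coset background.*

Suppose one were, and realize it with $N=N_0$. Since $\Phi$ is linear, $\det M$ is an exponential, and the model is regular for all real $u$. Equations (2.9) and (2.10) give $V=\gamma_0M^{-1}\beta_0$. Thus $V$ is an exponential polynomial, and its translates span a finite-dimensional space.

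If $V$ is unbounded, there are points $u_i$ and numbers $R_i\to\infty$ such that $V(\cdot+u_i)/R_i$ converges in this space to some $W$ with $W(0)\ne0$. By (4.2), $m_j$ is homogeneous of weight $j+2$ when $V^{(l)}$ is given weight $l+2$. Hence $R_i^{-(j+2)/2}m_j(u_i)$ tends to the $j$-th Weyl coefficient of the constant profile $W(0)$.

This rescaling preserves the rank of the Hankel matrix, which is at most $N_0$ by (4.3). The limiting series is therefore rational. But the symmetric matrix $W(0)$ has an eigenvalue $\omega\neq0$, and on its eigenvector the series equals $\frac12(\sqrt{\lambda^2+4\omega}-\lambda)$. This is a contradiction.

If $V$ is bounded, translations are isometries of a finite-dimensional normed space. There are then $u_i\to+\infty$ with $V(\cdot+u_i)\to V$, so that $m_j(u_i)\to m_j(0)$. Let $H_0$ be an $N_0\times N_0$ submatrix of $(m_{i+j})$ that is invertible at $u=0$. Let $H_1$ be the same submatrix of $(m_{i+j+1})$.

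Since $m_j=\gamma\kappa^j\beta$, the matrix $H_0^{-1}H_1$ is similar to $\kappa$ wherever it exists. Thus $\operatorname{tr}\kappa^3(u_i)\to\operatorname{tr}\kappa^3(0)$. On the other hand,

$$(\operatorname{tr}\kappa^3)'=3\operatorname{tr}m_2=3\operatorname{tr}(V''-V^2)=-3\operatorname{tr}V^2 ,$$

so $\operatorname{tr}\kappa^3$ is strictly decreasing. This is again a contradiction.

## 7. Discussion and concluding remarks

The models of [2] combine a current algebra description, null Killing vectors, $c=D$ and exactness up to a shift, but they are Lorentzian only for $D=4$. We have obtained the same properties with one time in every $D\ge3$, for a dense set of plane wave solutions. The extra times of the ungauged group are what make this possible. Each null gauged pair removes one of them and allows the degree of the Weyl series to rise by one, while $D$ and $c$ stay fixed.

The density statement cannot be strengthened to equality. By (B), no other choice of group or non-degenerate gauging produces further plane waves. Vacuum waves, for example, are limits of coset backgrounds but are not coset backgrounds themselves.

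Two limitations should be noted. First, our negative results assume a non-degenerate gauge field matrix. Gaugings for which it is degenerate everywhere impose extra constraints, as in the vector gauging of [6], and we have not classified them. Second, the convergence in (C) is that of the background fields. We have given the current algebra, BRST charge and stress tensor of each approximating model, but not its spectrum or correlation functions. It would be interesting to compute these, and to see whether their limits define string amplitudes in an arbitrary plane wave.
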